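\documentclass[reqno]{amsbook}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\pid}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}

\title{On one-relator Poisson algebras, annihilators and decision problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frontmatter

\begin{abstract}
We show that, over every field, there is a Poisson algebra with two generators and one defining relation whose word problem is undecidable. In characteristic zero, we also show that the isomorphism problem for one-relator Poisson algebras is undecidable, even when one of the two algebras is fixed. Both results are obtained by recovering an arbitrary finitely generated Poisson ideal from the annihilator of an element of a one-relator Poisson algebra.
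\end{abstract}

\maketitle

\tableofcontents

\mainmatter

\chapter*{Introduction}

\subsection*{One-relator algebras}
The theory of presentations with a single relation begins with two theorems of Magnus. The first is the Freiheitssatz, according to which the generators of a one-relator group become free once we omit a generator occurring in the cyclically reduced relator~\cite{Magnus30}. The second is the decidability of the word problem for such groups~\cite{Magnus32}. Both theorems were extended to Lie algebras by Shirshov~\cite{Shirshov}, and to right-symmetric algebras by Kozybaev, Makar-Limanov and Umirbaev~\cite{KMU}. The restriction on the number of relations matters: Bokut constructed a finitely presented Lie algebra with undecidable word problem~\cite{Bokut}. In other settings one relation is already enough for undecidability, as Gray showed for inverse monoids~\cite{Gray}. General accounts of decision problems in algebra can be found in~\cite{BokutKukin,KS}.

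Here we are concerned with Poisson algebras, that is, commutative algebras equipped with a Lie bracket which is a derivation in each variable. The free Poisson algebra $P(X)$ on a set $X$ is the symmetric algebra of the free Lie algebra on $X$. A \emph{one-relator Poisson algebra} is a quotient
\[
P(X)/\pid{f} \, ,
\]
where $X$ is finite and $\pid{f}$ is the Poisson ideal generated by one element $f$. Its word problem asks whether a given element of $P(X)$ belongs to $\pid{f}$.

Several known results point towards decidability. If $f$ is a Lie polynomial, then the quotient is the symmetric algebra of a one-relator Lie algebra, to which Shirshov's theory applies. If the bracket is required to vanish, the problem becomes divisibility of polynomials. Makar-Limanov and Umirbaev proved the Freiheitssatz for Poisson algebras in characteristic zero~\cite{MU}, by solving differential equations in formal power series. Zhang, Chen and Bokut used Gr\"obner--Shirshov bases to solve the word problem for several special classes of Poisson algebras~\cite{ZCB1}, and then for all finitely presented metabelian ones~\cite{ZCB2}. On the negative side, Bokut's theorem yields a Poisson algebra with undecidable word problem and many relations, and Umirbaev proved a related result for finitely presented partial differential algebras~\cite{Umirbaev}. To our knowledge, it has remained open whether the second theorem of Magnus holds for Poisson algebras.

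\subsection*{Main results}
We show that it does not. Our first main result (Theorem~\ref{thm:word}) provides, over every field, a Poisson algebra with two generators and one relation whose word problem is undecidable. In fact, the word problem of any finitely presented Poisson algebra reduces to that of an algebra of this form. Neither number can be lowered, since free Poisson algebras and quotients of $P(x) = k[x]$ have decidable word problem.

Our second main result (Theorem~\ref{thm:iso}) concerns the isomorphism problem. In characteristic zero, for a suitable $d$, no algorithm decides whether a given $f \in P(x_1, \ldots, x_d)$ defines the same Poisson algebra, up to isomorphism, as the fixed relator $x_1(x_1x_2-1)$. We do not settle the isomorphism problem in positive characteristic.

Both results rest on one construction. Given $\rho_1, \ldots, \rho_m \in P(X)$, we find a finite set $Y \supseteq X$ and elements $f, \tau \in P(Y)$ such that, for all $g \in P(X)$,
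\[
g \in \pid{\rho_1, \ldots, \rho_m} \quad \Longleftrightarrow \quad \tau g \in \pid{f}
\]
(Theorem~\ref{thm:ann}). In characteristic zero, the construction has a geometric description. If $w$ is a generator not occurring in $q$, the equation
\[
\varphi \defeq s^N w + q = 0
\]
says that $q$ vanishes to order $N$ along the hypersurface $s = 0$. It therefore imposes $N$ conditions on that hypersurface, and we can choose $q$ so that these include all the given relations. To turn vanishing on the hypersurface into an instance of the word problem, we take as relator the product $f = s \varphi$. The resulting algebra contains an element $\tau$ which behaves like a delta function: it is killed by $s$, but divisible by every power of $s$. It follows that $\tau$ is also killed by every consequence of $\varphi = 0$. In characteristic $p$ this argument breaks down, since a Taylor coefficient of order $p$ or more cannot be recovered by differentiation. We then use several hypersurfaces, and exploit the fact that $p$-th powers are central.

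The tools involved are classical. The choice of $q$ uses truncated Taylor expansions, in the manner of Dixmier's lemma on derivations with a slice~\cite[4.7.5]{Dixmier}. The behaviour of the derivatives of a vanishing product is familiar from the work of Ritt and Levi in differential algebra~\cite{Levi,Ritt}. The passage to two generators is a Poisson analogue of the embedding theorem of Higman, Neumann and Neumann~\cite{HNN}. We prove what we need in each case, so that Bokut's theorem is the only substantial result that we quote.

\medskip

\noindent
\textbf{Organization of the paper.}
Chapter~\ref{cha:bac} fixes notation and states Bokut's theorem. Chapter~\ref{cha:ann} constructs the elements $f$ and $\tau$, first in characteristic zero and then in positive characteristic. Chapter~\ref{cha:und} reduces the number of generators to two and derives the main results.

\chapter{Background}
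\label{cha:bac}

We collect here the standard facts that we need on Poisson algebras (Section~\ref{sec:poi}) and on decision problems (Section~\ref{sec:dec}). Throughout the paper, $k$ is a field and $k_0$ is its prime field.

\section{Review of Poisson algebras}
\label{sec:poi}

A \emph{Poisson algebra} is a commutative associative unital $k$-algebra $A$ with a Lie bracket satisfying
\[
\{ab, c\} = a \{b, c\} + b \{a, c\} \, .
\]
The words \emph{ideal} and \emph{derivation} refer to the underlying commutative algebra. An ideal $I$ is a \emph{Poisson ideal} if $\{I, A\} \subseteq I$. The distinction will be important: for $S \subseteq A$, we write $(S)$ for the ideal and $\pid{S}$ for the Poisson ideal generated by $S$. An element $a$ is \emph{central} if $\{a, A\} = 0$. We say that a derivation is \emph{inner} if it has the form $\sum_j u_j \{-, z_j\}$ with $u_j, z_j \in A$. Inner derivations preserve every Poisson ideal.

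\begin{example}[Symmetric algebras]
The bracket of a Lie algebra $L$ extends uniquely to a Poisson bracket on $\Sym(L)$, and $\Sym$ is left adjoint to the forgetful functor from Poisson algebras to Lie algebras. Hence a presentation of $L$ as a Lie algebra is also a presentation of $\Sym(L)$ as a Poisson algebra. In particular, the free Poisson algebra $P(X)$ is the symmetric algebra of a free Lie algebra, and so it is a domain.
\end{example}

\begin{example}[Symplectic algebras] \label{exa:symp}
The polynomial algebra $k[s_1, \ldots, s_r, z_1, \ldots, z_r]$ has a Poisson bracket determined by $\{s_i, z_j\} = \delta_{ij}$ and $\{s_i, s_j\} = \{z_i, z_j\} = 0$. We have $\{-, z_i\} = \partial / \partial s_i$.
\end{example}

The tensor product of two Poisson algebras is a Poisson algebra, in which brackets between the two factors vanish. For $u \in A$, the bracket extends uniquely to the localization $A[u^{-1}]$, which is universal among Poisson algebras under $A$ in which $u$ is invertible. If $I$ is a Poisson ideal of $A$, then $I A[u^{-1}]$ is a Poisson ideal of $A[u^{-1}]$.

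\begin{lemma} \label{lem:basic}
Let $A$ be a Poisson algebra.
\begin{enumerate}[(i)]
\item For $s \in A$, the elements killed by some power of $s$ form a Poisson ideal.
\item Every idempotent $e \in A$ is central, and $A \cong A/\pid{e} \times A/\pid{1-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), these elements form an ideal, and if $s^j a = 0$ then
\[
s^{j+1} \{a, b\} = s \{s^j a, b\} - j s^j a \{s, b\} = 0 \, .
\]
For (ii), the equation $e^2 = e$ gives $(1 - 2e)\{e, b\} = 0$, and $(1-2e)^2 = 1$. Thus $e$ is central, so that $\pid{e} = (e)$ and $\pid{1-e} = (1-e)$.
\end{proof}

The ideals that we use in Chapter~\ref{cha:ann} are not Poisson ideals. The next lemma explains why they nevertheless contain all the consequences of the given relations.

\begin{lemma} \label{lem:tangent}
Let $A$ be a Poisson algebra containing $P(X)$ as a Poisson subalgebra. Let
\[
H = I + (s_1, \ldots, s_r) \, ,
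\]
where $I$ is a Poisson ideal of $A$ and $s_1, \ldots, s_r \in A$. If $\{s_i, x\} \in H$ for all $i$ and all $x \in X$, then $H \cap P(X)$ is a Poisson ideal of $P(X)$.
\end{lemma}

\begin{proof}
Let $V$ be the set of elements $v \in A$ such that $\{H, v\} \subseteq H$. It is a Poisson subalgebra, by the Leibniz and Jacobi identities. It contains $X$, since $\{I, x\} \subseteq I$ and $\{s_i a, x\} = s_i \{a, x\} + a \{s_i, x\} \in H$ for $a \in A$. Hence $P(X) \subseteq V$.
\end{proof}

\section{Presentations and decision problems}
\label{sec:dec}

In decision problems, all relators and inputs have coefficients in $k_0$. The \emph{word problem} for a finite presentation $P(X)/\pid{\rho_1, \ldots, \rho_m}$ is the problem of deciding whether a given $g$ belongs to $\pid{\rho_1, \ldots, \rho_m}$, and similarly for Lie algebras. The algebra presented over $k$ is obtained from the one presented over $k_0$ by extension of scalars, so the answer is the same over the two fields. Since we prove undecidability, restricting the coefficients only makes our statements stronger.

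\begin{theorem}[Bokut~\cite{Bokut}] \label{thm:bokut}
Over every prime field there is a finitely presented Lie algebra with undecidable word problem. \qed
\end{theorem}

\begin{corollary} \label{cor:bokut} \hfill
\begin{enumerate}[(i)]
\item There is a finitely presented Poisson algebra with undecidable word problem.
\item There is a finite set $X$ for which no algorithm decides, given $\rho_1, \ldots, \rho_m \in P(X)$, whether $P(X)/\pid{\rho_1, \ldots, \rho_m} = 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L$ be the Lie algebra over $k$ with the presentation given by Theorem~\ref{thm:bokut}, with generators $X_0$ and relators $R$. Then $L \subseteq \Sym(L) = P(X_0)/\pid{R}$, which proves (i).

For (ii), let $X \defeq X_0 \sqcup \{v\}$. For a Lie polynomial $g$ in $X_0$, consider $P(X)/\pid{R, vg - 1}$. If $g = 0$ in $L$, this algebra is zero. Otherwise it maps to the field of fractions of $\Sym(L)$, with $v \mapsto g^{-1}$, and so it is non-zero.
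\end{proof}

\chapter{Annihilators in one-relator Poisson algebras}
\label{cha:ann}

In this chapter we encode a finite presentation in a single relator and an element of the algebra that it defines. Section~\ref{sec:int} shows how to store finitely many elements as the Taylor coefficients of one element. This is applied in Section~\ref{sec:zero} to fields of characteristic zero and in Section~\ref{sec:pos} to fields of positive characteristic. The outcome is Theorem~\ref{thm:ann}.

For the whole chapter, we fix a set $X = \{x_1, \ldots, x_n\}$ and elements $\rho_1, \ldots, \rho_m \in P(X)$, and let
\[
J \defeq \pid{\rho_1, \ldots, \rho_m} \subseteq P(X) \, , \qquad \Gamma \defeq P(X)/J \, .
\]
We write $\bar{g}$ for the image in $\Gamma$ of $g \in P(X)$.

\section{Interpolation}
\label{sec:int}

\begin{definition}
Let $A$ be a Poisson algebra and $\mathfrak{n}$ an ideal of $A$. A \emph{frame modulo $\mathfrak{n}$} consists of elements $s_1, \ldots, s_r \in \mathfrak{n}$ and inner derivations $\partial_1, \ldots, \partial_r$ such that $\partial_i s_j \equiv \delta_{ij} \pmod{\mathfrak{n}}$ for all $i, j$.
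\end{definition}

The derivations in a frame are not required to commute. For $\alpha \in \mathbb{N}^r$, we write
\[
s^\alpha \defeq s_1^{\alpha_1} \cdots s_r^{\alpha_r} \, , \quad
\partial^\alpha \defeq \partial_1^{\alpha_1} \cdots \partial_r^{\alpha_r} \, , \quad
\alpha! \defeq \alpha_1! \cdots \alpha_r! \, , \quad
|\alpha| \defeq \alpha_1 + \cdots + \alpha_r \, .
\]

\begin{lemma} \label{lem:leibniz}
Given a frame modulo $\mathfrak{n}$, an element $u \in A$ and $\alpha, \beta \in \mathbb{N}^r$ with $|\alpha| \leq |\beta|$, we have, modulo $\mathfrak{n}$,
\[
\partial^\alpha (s^\beta u) \equiv
\begin{cases}
\alpha! \, u & \text{if } \alpha = \beta \, , \\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Regard $s^\beta u$ as the product of $u$ and of $|\beta|$ factors of the form $s_j$. By the Leibniz rule, $\partial^\alpha(s^\beta u)$ is a sum over the ways of assigning each of the $|\alpha|$ derivations to a factor. A term in which some factor $s_j$ receives no derivation belongs to $\mathfrak{n}$. Other terms exist only if $|\alpha| = |\beta|$, and they correspond to the bijections between the derivations and the factors $s_j$. Such a term is congruent to $u$ if each $\partial_i$ is assigned to a factor $s_i$, and to $0$ otherwise. There are $\alpha!$ bijections of the first kind if $\alpha = \beta$, and none if $\alpha \neq \beta$.
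\end{proof}

\begin{proposition} \label{prop:interp}
Consider a frame modulo $\mathfrak{n}$ in $A$. Let $E \subseteq \mathbb{N}^r$ be a finite set containing $0$ such that $\alpha! \neq 0$ in $k$ for all $\alpha \in E$. For every family $(t_\alpha)_{\alpha \in E}$ of elements of $A$, there is $q \in A$ such that
\begin{enumerate}[(i)]
\item $q$ belongs to the Poisson ideal generated by the elements $t_\alpha$,
\item $q - t_0 \in (s_1, \ldots, s_r)$,
\item $\partial^\alpha q \equiv t_\alpha \pmod{\mathfrak{n}}$ for all $\alpha \in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define elements $u_\alpha$ by recursion on $|\alpha|$, and then $q$, by letting
\begin{equation} \label{equ:q}
u_\alpha \defeq \frac{1}{\alpha!} \Big( t_\alpha - \sum_{\beta \in E, \ |\beta| < |\alpha|} \partial^\alpha (s^\beta u_\beta) \Big) \, , \qquad
q \defeq \sum_{\alpha \in E} s^\alpha u_\alpha \, .
\end{equation}
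Part (i) holds by induction, since the derivations $\partial_i$ are inner. Part (ii) holds since $u_0 = t_0$. For (iii), Lemma~\ref{lem:leibniz} gives
\[
\partial^\alpha q \equiv \alpha! \, u_\alpha + \sum_{\beta \in E, \ |\beta| < |\alpha|} \partial^\alpha (s^\beta u_\beta) = t_\alpha \, . \qedhere
\]
\end{proof}

\section{Annihilators in characteristic zero}
\label{sec:zero}

In this section $k$ has characteristic zero. We take three new generators $s, z, w$ and let
\[
P \defeq P(X, s, z, w) \, , \qquad \partial \defeq \{-, z\} \, , \qquad \Delta \defeq \partial s = \{s, z\} \, .
\]
Let $N \defeq 1 + n + m$ and let $t_0, \ldots, t_{N-1}$ be the list
\begin{equation} \label{equ:list}
\Delta - 1 \, , \quad \{s, x_1\} \, , \ \ldots \, , \ \{s, x_n\} \, , \quad \rho_1 \, , \ \ldots \, , \ \rho_m \, .
\end{equation}
In the subalgebra $P(X, s, z)$, the element $s$ and the derivation $\partial$ form a frame modulo the ideal $(s, \Delta - 1)$. Let $q \in P(X, s, z)$ be the element associated to the list~\eqref{equ:list} by the formulas in~\eqref{equ:q}. We define
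\begin{equation} \label{equ:f}
\varphi \defeq s^N w + q \, , \qquad f \defeq s \varphi \, , \qquad \tau \defeq \Delta \varphi \, ,
\end{equation}
and consider the ideal $H \defeq \pid{\varphi} + (s)$ of $P$. By part (ii) of Proposition~\ref{prop:interp}, we have
\begin{equation} \label{equ:phi}
\varphi \equiv \Delta - 1 \pmod{(s)} \, .
\end{equation}

\begin{lemma} \label{lem:JH}
We have $J \subseteq H$.
\end{lemma}

\begin{proof}
By~\eqref{equ:phi}, $H$ contains $(s, \Delta - 1)$. For $i < N$ we have $\partial^i(s^N w) \in (s)$, and so
\[
\partial^i \varphi \equiv \partial^i q \equiv t_i \pmod{(s, \Delta - 1)} \, .
\]
Since $\partial^i \varphi \in \pid{\varphi}$, the ideal $H$ contains the whole list~\eqref{equ:list}. By Lemma~\ref{lem:tangent}, $H \cap P(X)$ is a Poisson ideal of $P(X)$, and it contains $\rho_1, \ldots, \rho_m$.
\end{proof}

\begin{lemma} \label{lem:tauH}
We have $\tau H \subseteq \pid{f}$.
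\end{lemma}

\begin{proof}
We calculate in $\Lambda \defeq P/\pid{f}$, where $s \varphi = 0$ and hence $s \tau = 0$. Applying $\partial$ to $s\varphi = 0$ gives
\[
\tau = - s \, \partial \varphi \, ,
\]
and so $\tau \varphi = 0$. Multiplying~\eqref{equ:phi} by $\tau$, we obtain $\Delta \tau = \tau$.

We claim that $\tau \in s^j \Lambda$ for all $j \geq 1$. We have just seen the case $j = 1$. If $\tau = s^j u$, then $s^{j+1} u = s \tau = 0$, and applying $\partial$ gives
\[
0 = (j+1) \Delta s^j u + s^{j+1} \partial u = (j+1) \tau + s^{j+1} \partial u \, .
\]
Since $j + 1$ is invertible in $k$, the claim follows by induction.

Now $\varphi$ is killed by $s$. By part (i) of Lemma~\ref{lem:basic}, every element of the Poisson ideal of $\Lambda$ generated by $\varphi$ is killed by some power of $s$, and therefore by $\tau$. Together with $s \tau = 0$, this proves the lemma.
\end{proof}

\begin{proposition} \label{prop:zero}
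For $g \in P(X)$, we have $g \in J$ if and only if $\tau g \in \pid{f}$.
\end{proposition}

\begin{proof}
If $g \in J$, then $\tau g \in \pid{f}$ by Lemmas~\ref{lem:JH} and~\ref{lem:tauH}.

For the converse, let $B \defeq \Gamma \otimes k[s, z]$, where the second factor is as in Example~\ref{exa:symp}. It is a subalgebra of $B[s^{-1}] = \Gamma \otimes k[s, s^{-1}, z]$. Adjoin to $B[s^{-1}]$ a central element $\varepsilon$ with $\varepsilon^2 = 0$. Then $B \oplus \varepsilon B[s^{-1}]$ is a Poisson subalgebra, and $\varepsilon B$ is a Poisson ideal of this subalgebra. Thus we have a Poisson algebra
\[
C \defeq B \oplus \varepsilon \big( B[s^{-1}] / B \big) \, .
\]
Define a homomorphism $\theta \colon P \to C$ by letting
\[
\theta(x_i) \defeq \bar{x}_i \, , \quad \theta(s) \defeq s \, , \quad \theta(z) \defeq z \, , \quad \theta(w) \defeq \varepsilon s^{-N-1} \, .
\]
It kills every element of the list~\eqref{equ:list}, so $\theta(q) = 0$ by part (i) of Proposition~\ref{prop:interp}. Hence $\theta(\varphi) = \varepsilon s^{-1}$, and so
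\[
\theta(f) = 0 \, , \qquad \theta(\tau g) = \varepsilon s^{-1} \bar{g} \, .
\]
If $\tau g \in \pid{f}$, it follows that $s^{-1} \bar{g} \in B$. Since $\bar{g} \in \Gamma$, this forces $\bar{g} = 0$.
\end{proof}

\begin{remark} \label{rem:nilpotent}
Since $\tau \in H$, Lemma~\ref{lem:tauH} shows that $\tau^2 \in \pid{f}$. Taking $g = 1$ in Proposition~\ref{prop:zero}, we see that $\tau \in \pid{f}$ if and only if $\Gamma = 0$. This will be used in Section~\ref{sec:iso}.
\end{remark}

\section{Annihilators in positive characteristic}
\label{sec:pos}

We now suppose that $k$ has characteristic $p > 0$. Choose $r \geq 1$ such that
\[
p^r \geq 1 + rn + m + r \, .
\]
Let $P \defeq P(X, s_1, \ldots, s_r, z_1, \ldots, z_r)$. Let $M$ be the matrix with entries $M_{ij} \defeq \{s_i, z_j\}$ and let $\Delta \defeq \det M$. Then $\Delta \neq 0$, since it takes the value $1$ in the algebra of Example~\ref{exa:symp}. We work first in the localization
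\[
P' \defeq P[\Delta^{-1}] \supseteq P \, ,
\]
and clear denominators at the end. The inner derivations
\[
\partial_i \defeq \sum_{j=1}^r (M^{-1})_{ji} \, \{-, z_j\}
\]
of $P'$ satisfy $\partial_i s_j = \delta_{ij}$. Thus we have a frame modulo the ideal $\mathfrak{m} \defeq (s_1, \ldots, s_r)$ of $P'$.

Let $E \defeq \{0, \ldots, p-1\}^r$ and fix distinct elements $\beta_1, \ldots, \beta_r \in E$. By the choice of $r$, there is a family $(t_\alpha)_{\alpha \in E}$ such that $t_{\beta_1} = \cdots = t_{\beta_r} = 0$, each of the elements
\begin{equation} \label{equ:listp}
\Delta - 1 \, , \qquad \{s_i, x_j\} \quad (1 \leq i \leq r, \ 1 \leq j \leq n) \, , \qquad \rho_1, \ldots, \rho_m
\end{equation}
occurs in the family, and all the remaining members are zero. Let $q \in P'$ be given by Proposition~\ref{prop:interp}, and define an element and an ideal of $P'$ by letting
\[
f' \defeq q + \sum_{j=1}^r s_j^p \, s^{\beta_j} \, , \qquad H' \defeq \pid{f'} + \mathfrak{m} \, .
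\]
We will use repeatedly that the elements $s_j^p$ are killed by every derivation.

\begin{lemma} \label{lem:JHp}
We have $\Delta - 1 \in H'$ and $J \subseteq H'$.
\end{lemma}

\begin{proof}
For $\alpha \in E$, we have $\partial^\alpha f' \equiv \partial^\alpha q \equiv t_\alpha \pmod{\mathfrak{m}}$. Hence $H'$ contains the elements in~\eqref{equ:listp}, and we conclude by Lemma~\ref{lem:tangent}.
\end{proof}

The terms added to $q$ in the definition of $f'$ serve to produce an element which kills $\mathfrak{m}$. Let $\gamma \defeq (p-1, \ldots, p-1)$, so that
\begin{equation} \label{equ:socle}
s^\gamma \, \mathfrak{m} \subseteq (s_1^p, \ldots, s_r^p) \, .
\end{equation}
Since $t_{\beta_i} = 0$, we have $\partial^{\beta_i} q \in \mathfrak{m}$, and so there are elements $e_{ij} \in P'$ such that
\begin{equation} \label{equ:e}
s^\gamma \, \partial^{\beta_i} q = \sum_{j=1}^r e_{ij} \, s_j^p \, .
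\end{equation}
We define
\[
d_{ij} \defeq \partial^\gamma \big( e_{ij} + s^\gamma \, \partial^{\beta_i} (s^{\beta_j}) \big) \, , \qquad \tau' \defeq s^\gamma \det(d_{ij}) \, .
\]

\begin{lemma} \label{lem:tauHp}
We have $\tau' H' \subseteq \pid{f'}$.
\end{lemma}

\begin{proof}
For each $i$, we have
\[
\sum_{j=1}^r d_{ij} \, s_j^p = \partial^\gamma \big( s^\gamma \, \partial^{\beta_i} f' \big) \in \pid{f'} \, .
\]
Multiplying by the adjugate of the matrix $(d_{ij})$, we obtain $\det(d_{ij}) \, s_l^p \in \pid{f'}$ for every $l$. By~\eqref{equ:socle}, it follows that $\tau' \mathfrak{m} \subseteq \pid{f'}$.
\end{proof}

\begin{lemma} \label{lem:modelp}
If $g \in P(X)$ and $\tau' g \in \pid{f'}$, then $g \in J$.
\end{lemma}

\begin{proof}
Let $B \defeq \Gamma \otimes k[s_1, \ldots, s_r, z_1, \ldots, z_r]$. The homomorphism $P \to B$ given by $x_j \mapsto \bar{x}_j$, $s_i \mapsto s_i$, $z_i \mapsto z_i$ sends $M$ to the identity matrix. It therefore extends to a homomorphism $\theta_0 \colon P' \to B$, under which $\partial_i$ corresponds to $\partial / \partial s_i$. Since $\theta_0$ kills the elements in~\eqref{equ:listp}, we have $\theta_0(q) = 0$.

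Let $\mathfrak{c} \defeq (s_1^p, \ldots, s_r^p) \subseteq B$. This is a Poisson ideal, since its generators are central. Let $\theta \colon P' \to B/\mathfrak{c}$ be the composite of $\theta_0$ with the quotient map. Then $\theta(f') = 0$.

Let us calculate $\theta(\tau')$. By~\eqref{equ:e}, we have $\sum_j \theta_0(e_{ij}) \, s_j^p = 0$ in $B$. Now $B$ is a free module over the polynomial ring $k[s_1^p, \ldots, s_r^p]$, so $\mathfrak{c}/\mathfrak{c}^2$ is a free $B/\mathfrak{c}$-module with basis $s_1^p, \ldots, s_r^p$. Hence $\theta(e_{ij}) = 0$. Moreover, in $B/\mathfrak{c}$ the element $s^\gamma$ kills each $s_l$, and so
\[
\theta \big( s^\gamma \, \partial^{\beta_i} (s^{\beta_j}) \big) = \delta_{ij} \, \beta_i! \, s^\gamma \, .
\]
The derivations $\partial / \partial s_l$ preserve $\mathfrak{c}$, and applying them gives $\theta(d_{ij}) = \delta_{ij} \, \beta_i! \, \gamma!$. Therefore
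\[
\theta(\tau' g) = \lambda \, s^\gamma \bar{g} \, , \qquad \text{where } \lambda \defeq \prod_{i=1}^r \beta_i! \, \gamma! \in k^\times \, .
\]
If $\tau' g \in \pid{f'}$, then $s^\gamma \bar{g} \in \mathfrak{c}$. The monomial $s^\gamma$ is not divisible by any $s_l^p$, so $\bar{g} = 0$.
\end{proof}

It remains to return from $P'$ to $P$. The power of $\Delta$ needed to do so must not depend on $g$, and this is the reason for including $\Delta - 1$ in~\eqref{equ:listp}.

\begin{proposition} \label{prop:pos}
There are $f, \tau \in P$ such that, for $g \in P(X)$, we have $g \in J$ if and only if $\tau g$ belongs to the Poisson ideal $\pid{f}$ of $P$.
\end{proposition}

\begin{proof}
Let $f \in P$ be the product of $f'$ with a sufficiently large power of $\Delta$, so that $\pid{f'} = \pid{f} P'$. By Lemmas~\ref{lem:JHp} and~\ref{lem:tauHp}, we have $\tau' (\Delta - 1) \in \pid{f} P'$. Hence there is $K \geq 0$ such that $\tau \defeq \Delta^K \tau'$ belongs to $P$ and satisfies
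\begin{equation} \label{equ:fixed}
\Delta \tau \equiv \tau \pmod{\pid{f}} \, .
\end{equation}
If $g \in J$, the same two lemmas give $\tau g \in \pid{f} P'$. Thus $\Delta^L \tau g \in \pid{f}$ for some $L \geq 0$, and $\tau g \in \pid{f}$ by~\eqref{equ:fixed}. Conversely, if $\tau g \in \pid{f}$, then $\tau' g \in \pid{f'}$, and so $g \in J$ by Lemma~\ref{lem:modelp}.
\end{proof}

Propositions~\ref{prop:zero} and~\ref{prop:pos} together give the following statement.

\begin{theorem} \label{thm:ann}
Let $k$ be any field, $X$ a finite set and $J$ a finitely generated Poisson ideal of $P(X)$. There are a finite set $Y \supseteq X$ and elements $f, \tau \in P(Y)$ such that
\[
J = \{ g \in P(X) \mid \tau g \in \pid{f} \} \, .
\]
\end{theorem}

\chapter{Decision problems for one-relator Poisson algebras}
\label{cha:und}

We now turn to the main results. Section~\ref{sec:two} shows that the number of generators can be reduced to two without adding relations. Combined with Theorem~\ref{thm:ann}, this settles the word problem in Section~\ref{sec:word}. In Section~\ref{sec:iso} we determine the algebra constructed in Section~\ref{sec:zero} when $\Gamma = 0$, and deduce the undecidability of the isomorphism problem.

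\section{Two-generator embeddings}
\label{sec:two}

\begin{proposition} \label{prop:two}
For every finite set $Y$ there is a homomorphism $\omega \colon P(Y) \to P(a, b)$ such that, for every $f \in P(Y)$, the induced homomorphism
\[
P(Y)/\pid{f} \to P(a, b)/\pid{\omega(f)}
\]
is injective.
\end{proposition}

\begin{proof}
Let $Y = \{y_1, \ldots, y_d\}$. Choose $\ell > d$ such that $\binom{\ell + i}{i} \neq 0$ in $k$ for $1 \leq i \leq d$. In characteristic zero any $\ell > d$ will do. In characteristic $p$ we take $\ell$ to be a power of $p$, and then these binomial coefficients are equal to $1$ in $k$.

Let $T$ be the algebra of divided powers in one variable. It has a basis $v_0 = 1, v_1, v_2, \ldots$ with $v_i v_j = \binom{i+j}{i} v_{i+j}$, and a derivation $\delta$ with $\delta v_j = v_{j-1}$ for $j \geq 1$. Extend $\delta$ to the polynomial algebra $T[a]$ by letting $\delta a = 0$. Since $\delta$ commutes with $\partial / \partial a$, the formula
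\[
\{u, u'\} \defeq \frac{\partial u}{\partial a} \, \delta u' - \delta u \, \frac{\partial u'}{\partial a}
\]
defines a Poisson bracket on $T[a]$, for which $\{a, -\} = \delta$.

Let $C$ be any Poisson algebra and $c_1, \ldots, c_d \in C$. In the Poisson algebra $C \otimes T[a]$, write again $\delta$ for $\{a, -\}$ and let
\[
b \defeq v_{\ell + d} + \sum_{i=1}^d c_i \, v_{i-1} \, .
\]
We then have
\begin{align*}
v_j & = \delta^{\ell + d - j} b && (1 \leq j \leq \ell) \, , \\
v_{\ell + i} & = \tbinom{\ell + i}{i}^{-1} v_\ell \, v_i && (1 \leq i \leq d) \, , \\
c_i & = \delta^{i-1} b - v_{\ell + d - i + 1} - \sum_{j = i+1}^d c_j \, v_{j-i} && (1 \leq i \leq d) \, .
\end{align*}
By descending induction on $i$, these equations express $c_i$ as $W_i(a, b)$ for an element $W_i \in P(a, b)$ which depends neither on $C$ nor on $c_1, \ldots, c_d$. We define $\omega(y_i) \defeq W_i$.

Now take $C \defeq P(Y)/\pid{f}$ and let $c_i$ be the image of $y_i$. Evaluation at $a$ and $b$ is a homomorphism $P(a, b) \to C \otimes T[a]$ whose composite with $\omega$ is the quotient map $P(Y) \to C$ followed by the inclusion $C \subseteq C \otimes T[a]$. It therefore kills $\omega(f)$, and this inclusion factors through the homomorphism in the statement, which is thus injective.
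\end{proof}

\section{Undecidability of the word problem}
\label{sec:word}

\begin{theorem} \label{thm:word}
Over every field, there is a Poisson algebra with two generators and one defining relation whose word problem is undecidable. More precisely, the word problem of every finitely presented Poisson algebra is many-one reducible to that of a Poisson algebra with two generators and one defining relation.
\end{theorem}

\begin{proof}
As observed in Section~\ref{sec:dec}, we may suppose that $k = k_0$. Let $P(X)/J$ be a finitely presented Poisson algebra. Take $Y$, $f$ and $\tau$ as in Theorem~\ref{thm:ann}, and $\omega$ as in Proposition~\ref{prop:two}. For $g \in P(X)$, we have
\[
g \in J \quad \Longleftrightarrow \quad \tau g \in \pid{f} \quad \Longleftrightarrow \quad \omega(\tau g) \in \pid{\omega(f)} \, .
\]
The function $g \mapsto \omega(\tau g)$ is computable, since it consists of multiplication by a fixed element followed by a fixed substitution. It reduces the word problem of $P(X)/J$ to that of $P(a, b)/\pid{\omega(f)}$. The first assertion now follows from part (i) of Corollary~\ref{cor:bokut}.
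\end{proof}

\section{Undecidability of the isomorphism problem}
\label{sec:iso}

In this section $k$ has characteristic zero, $X$ is a finite set and $P = P(X, s, z, w)$. Consider the Poisson algebra
\[
\Lambda_0 \defeq P(X, s, z)[s^{-1}] \times P(X, z, w) \, .
\]
Being a product of two domains, it is reduced, that is, it has no non-zero nilpotent elements.

\begin{lemma} \label{lem:split}
Let $\varphi = s^N w + q$, where $N \geq 1$ and $q \in P(X, s, z)$. Suppose that
\begin{enumerate}[(i)]
\item $1 + \varphi \in \pid{s}$,
\item $1 \in \pid{\varphi} + (s)$,
\item $\varphi (1 + \varphi) \in \pid{s \varphi}$.
\end{enumerate}
Then $P/\pid{s \varphi} \cong \Lambda_0$.
\end{lemma}

\begin{proof}
By (iii), the element $-\varphi$ is idempotent in $P/\pid{s\varphi}$. Part (ii) of Lemma~\ref{lem:basic} gives
\[
P/\pid{s \varphi} \cong P/\pid{\varphi} \times P/\pid{s \varphi, 1 + \varphi} \, .
\]
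By (ii), $s$ is invertible in the first factor. A homomorphism out of this factor thus amounts to a homomorphism out of $P(X, s, z)$ which sends $s$ to an invertible element, the image of $w$ being that of $-s^{-N} q$. Hence $P/\pid{\varphi} \cong P(X, s, z)[s^{-1}]$. For the second factor, we have $\pid{s \varphi, 1 + \varphi} = \pid{s}$ by (i) and the equation $s = s(1 + \varphi) - s \varphi$. Finally, $P/\pid{s} \cong P(X, z, w)$.
\end{proof}

\begin{example} \label{exa:fzero}
The element $\varphi = sw - 1$ satisfies the three conditions of Lemma~\ref{lem:split}, since $1 + \varphi = sw$. Thus $\Lambda_0 \cong P/\pid{s(sw-1)}$ is itself a one-relator Poisson algebra.
\end{example}

\begin{proposition} \label{prop:iso}
Let $\Gamma = P(X)/\pid{\rho_1, \ldots, \rho_m}$ and let $f \in P$ be the relator defined in~\eqref{equ:f}. If $\Gamma = 0$, then $P/\pid{f} \cong \Lambda_0$. If $\Gamma \neq 0$, then $P/\pid{f}$ is not reduced.
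\end{proposition}

\begin{proof}
If $\Gamma \neq 0$, then $\tau$ is a non-zero element of square zero in $P/\pid{f}$, by Remark~\ref{rem:nilpotent}.

Suppose that $\Gamma = 0$. We verify the conditions of Lemma~\ref{lem:split} for the element $\varphi$ of~\eqref{equ:f}. By~\eqref{equ:phi}, we have $1 + \varphi \equiv \{s, z\} \pmod{(s)}$, which gives (i). Condition (ii) follows from Lemma~\ref{lem:JH}, since $1 \in J$. For (iii), multiplying~\eqref{equ:phi} by $\varphi$ gives
\[
\varphi(1 + \varphi) \equiv \tau \pmod{(f)} \, ,
\]
and $\tau \in \pid{f}$ by Remark~\ref{rem:nilpotent}.
\end{proof}

\begin{theorem} \label{thm:iso}
Over every field of characteristic zero, the isomorphism problem for one-relator Poisson algebras is undecidable. More precisely, there is an integer $d$ such that, for $f \in P(x_1, \ldots, x_d)$ with rational coefficients, both of the following problems are undecidable:
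\begin{enumerate}[(i)]
\item whether $P(x_1, \ldots, x_d)/\pid{f}$ is isomorphic to $P(x_1, \ldots, x_d)/\pid{x_1(x_1 x_2 - 1)}$,
\item whether $P(x_1, \ldots, x_d)/\pid{f}$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be as in part (ii) of Corollary~\ref{cor:bokut} and let $d \defeq |X| + 3$. We identify $P$ with $P(x_1, \ldots, x_d)$ by renaming the generators so that $s$ and $w$ come first. The formulas in~\eqref{equ:q} and~\eqref{equ:f} compute the relator $f$ from $\rho_1, \ldots, \rho_m \in P(X)$, using only rational scalars. By Proposition~\ref{prop:iso} and Example~\ref{exa:fzero}, each of the properties in (i) and (ii) holds for $f$ if and only if $P(X)/\pid{\rho_1, \ldots, \rho_m} = 0$. By the choice of $X$, this condition is undecidable.
\end{proof}

\backmatter

\begin{thebibliography}{99}

\bibitem{Bokut}
L.~A. Bokut, \emph{Unsolvability of the equality problem and subalgebras of finitely presented Lie algebras}, Math. USSR-Izv. \textbf{6} (1972), 1153--1199.

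\bibitem{BokutKukin}
L.~A. Bokut and G.~P. Kukin, \emph{Algorithmic and combinatorial algebra}, Kluwer, 1994.

\bibitem{Dixmier}
J.~Dixmier, \emph{Enveloping algebras}, North-Holland, 1977.

\bibitem{Gray}
R.~D. Gray, \emph{Undecidability of the word problem for one-relator inverse monoids via right-angled Artin subgroups of one-relator groups}, Invent. Math. \textbf{219} (2020), 987--1008.

\bibitem{HNN}
G.~Higman, B.~H. Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949), 247--254.

\bibitem{KS}
O.~G. Kharlampovich and M.~V. Sapir, \emph{Algorithmic problems in varieties}, Internat. J. Algebra Comput. \textbf{5} (1995), 379--602.

\bibitem{KMU}
D.~Kozybaev, L.~Makar-Limanov and U.~Umirbaev, \emph{The Freiheitssatz and the automorphisms of free right-symmetric algebras}, Asian-Eur. J. Math. \textbf{1} (2008), 243--254.

\bibitem{Levi}
H.~Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. \textbf{51} (1942), 532--568.

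\bibitem{Magnus30}
W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem{Magnus32}
W.~Magnus, \emph{Das Identit\"atsproblem f\"ur Gruppen mit einer definierenden Relation}, Math. Ann. \textbf{106} (1932), 295--307.

\bibitem{MU}
L.~Makar-Limanov and U.~Umirbaev, \emph{The Freiheitssatz for Poisson algebras}, J. Algebra \textbf{328} (2011), 495--503.

\bibitem{Ritt}
J.~F. Ritt, \emph{Differential algebra}, American Mathematical Society, 1950.

\bibitem{Shirshov}
A.~I. Shirshov, \emph{Some algorithmic problems for Lie algebras}, Sibirsk. Mat. Zh. \textbf{3} (1962), 292--296.

\bibitem{Umirbaev}
U.~Umirbaev, \emph{Algorithmic problems for differential polynomial algebras}, J. Algebra \textbf{455} (2016), 77--92.

\bibitem{ZCB1}
Z.~Zhang, Y.~Chen and L.~A. Bokut, \emph{Some algorithmic problems for Poisson algebras}, J. Algebra \textbf{525} (2019), 562--588.

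\bibitem{ZCB2}
Z.~Zhang, Y.~Chen and L.~A. Bokut, \emph{Word problem for finitely presented metabelian Poisson algebras}, arXiv:1907.05953, 2019.

\end{thebibliography}

\end{document}
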